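\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\tom}{\widetilde{\omega}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Koll\'ar's package for semistable parabolic Higgs bundles}
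\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shentu and Zhao established Koll\'ar's package for certain twisted subsheaves of a polystable parabolic Higgs bundle with vanishing Chern classes. We identify these subsheaves with the top pieces of systems of Hodge bundles, and we weaken polystability to semistability. Torsion freeness, injectivity and vanishing remain true, under a condition on the parabolic weights which is automatic when either the Higgs bundle or the twist has rational weights. The decomposition theorem remains true if, in addition, the Higgs bundle is polystable on the general fibre. Without that hypothesis it fails in all dimensions $\dim X>\dim Y\geq2$.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\bC$, and complex spaces are reduced. Let $f:X\to Y$ be a holomorphic map from a smooth projective variety onto a complex space. Following \cite{SZ}, by \emph{Koll\'ar's package} for a coherent sheaf $\sF$ on $X$ we mean these four assertions.
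\begin{description}
\item[Torsion freeness] Each $R^qf_*\sF$ is torsion free. In particular it is zero for $q>\dim X-\dim Y$.
\item[Injectivity] Let $L$ be a line bundle with a smooth metric of semi-positive curvature, let $k,l\geq1$, and let $0\neq s\in H^0(X,L^l)$. Then $s$ embeds $R^qf_*(\sF\otimes L^k)$ into $R^qf_*(\sF\otimes L^{k+l})$ for each $q$.
\item[Vanishing] For an ample line bundle $M$ on $Y$, one has $H^p(Y,R^qf_*\sF\otimes M)=0$ whenever $p>0$.
\item[Decomposition] In the derived category, $Rf_*\sF\simeq\bigoplus_qR^qf_*\sF[-q]$. This forces the Leray spectral sequence to degenerate at $E_2$.
\end{description}

The case $\sF=\omega_X$ is due to Koll\'ar \cite{Ko}. On the analytic side, Takegoshi \cite{Ta} allowed a Nakano semi-positive twist, and singular metrics are treated in \cite{FM,MQZ}. On the Hodge theoretic side, Saito \cite{Sa2} allowed coefficients in a polarized variation of Hodge structure. Shentu and Zhao \cite{SZ0,SZ} combined Hodge theoretic coefficients with semi-positive twists. Their main theorem \cite[Theorem 1.1]{SZ} concerns \emph{polystable} parabolic Higgs bundles with vanishing Chern classes, and rests on the harmonic metric of Simpson and Mochizuki.

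A strictly semistable Higgs bundle need not have a harmonic metric. Vanishing theorems of Kodaira type and semi-positivity theorems are nevertheless known in the semistable case, by work of Arapura \cite{Ar}, Arapura--Hao--Li \cite{AHL}, Zhao \cite{Zh} and Langer \cite{La}. Those properties are preserved by extensions, whereas Koll\'ar's package is not. For example, let $C$ be an elliptic curve, let $f:X=C\times\mathbb P^1\to\mathbb P^1$ be the projection, and let $0\to f^*\sO(1)\to G\to\sO_X\to0$ be a nonsplit extension. Both ends are semi-positive. But the connecting map $f_*\omega_X\to R^1f_*\omega_X\otimes\sO(1)$ is a nonzero map $\sO(-2)\to\sO(-1)$, so $R^1f_*(\omega_X\otimes G)$ has torsion.

In this article we determine which parts of the package survive for semistable Higgs bundles.

\subsection{Main results}
Let $X$ be a smooth projective variety of dimension $n$ with an ample line bundle $A$. Let $D=\sum D_i$ be a simple normal crossing divisor and put $U=X\setminus D$. Parabolic bundles on $(X,D)$ are locally abelian, have real weights, and are indexed as in \cite{SZ}; see \S\ref{sec_par}.

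A \emph{system of Hodge bundles} is a parabolic Higgs bundle with a decomposition
$$H=\bigoplus_{p\leq0}H^{(p)},\qquad\theta(H^{(p)})\subset H^{(p-1)}\otimes\Omega_X^1(\log D).$$
Its \emph{top piece} is $K=H^{(0)}$. A parabolic bundle $E$ is \emph{Nakano semi-positive} if $E|_U$ has a Nakano semi-positive metric adapted to the parabolic structure. We consider the following condition.
\begin{itemize}
\item[$(*)$] Along each $D_i$, the sum of an irrational weight of $K$ and a weight of $E$ is never an integer.
\end{itemize}
It holds as soon as one of $K$, $E$ has rational weights.

\begin{thm}\label{thm_main}
Let $H$ be a $\mu_A$-semistable system of Hodge bundles whose first and second parabolic Chern classes vanish, and let $K$ be its top piece. Let $E$ be a Nakano semi-positive parabolic bundle. If $H$ is not polystable, assume $(*)$. Put
$$\sF=\omega_X\otimes{}_{<D}(K\otimes E),$$
and let $f:X\to Y$ be any surjective holomorphic map to a complex space.
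\begin{enumerate}
\item Torsion freeness, injectivity and vanishing hold for $\sF$.
\item Decomposition holds for $\sF$ if $H$ is polystable on the connected components of $f^{-1}(y)$ for all $y$ in a dense Zariski open subset of $Y$.
\end{enumerate}
\end{thm}

The twist in \cite{SZ} is $F\otimes L$, where $F$ is Nakano semi-positive on $X$ and $L\simeq_\bR B+N$, with $B$ semi-positive and $N$ supported on $D$. Giving $L$ the weights $N$ makes $E=F\otimes L$ a Nakano semi-positive parabolic bundle \cite[\S3.2]{SZ}. Then
$$\sF=\omega_X\otimes{}_{<D-N}K\otimes F\otimes L,$$
and $(*)$ holds for every $H$ if $N$ is a $\bQ$-divisor.

In \cite{SZ} the Higgs bundle is not graded. Instead, $K$ is subject to two conditions involving the flat connection $\nabla$ of the harmonic metric. The next proposition shows that nothing is lost by working with graded objects.

\begin{prop}\label{prop_top}
Let $H$ be a polystable parabolic Higgs bundle whose first and second parabolic Chern classes vanish. Suppose that $K\subset H|_U$ satisfies the holomorphicity and weak transversality conditions of \cite{SZ}, namely $\nabla^{0,1}(K)=0$ and $(\nabla-\theta)(K)\subset K\otimes\mathscr A^{1,0}_U$. Then some direct summand of $H$ is a system of Hodge bundles with top piece $K$.
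\end{prop}

A harmonic metric restricts to the fibres. Hence \cite[Theorem 1.1]{SZ} is the case of Theorem \ref{thm_main} in which $H$ is polystable and $E=F\otimes L$ (see \S\ref{sec_poly}). The hypothesis in Theorem \ref{thm_main}(2) cannot be omitted, and we can say exactly in which dimensions this is so.

\begin{thm}\label{thm_counter}
If $\dim Y\leq1$ or $\dim Y=\dim X$, decomposition holds for every sheaf $\sF$ in Theorem \ref{thm_main}. For all $n>m\geq2$, there are a surjection $f:X\to Y$ of abelian varieties of dimensions $n$ and $m$, and an extension $K$ of $\sO_X^2$ by $\sO_X^2$, such that the Leray spectral sequence of $\omega_X\otimes K$ does not degenerate at $E_2$.
\end{thm}

\begin{rmk}
Condition $(*)$ is used only to reach unipotent local monodromy, where we quote the theory of admissible variations of mixed Hodge structure. We expect it to be unnecessary, but we do not prove this.
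\end{rmk}

\subsubsection{Example: parabolic bundles}
When $\theta=0$ and $K=H$, Theorem \ref{thm_main} applies to semistable parabolic bundles with vanishing Chern classes. In particular, let $K$ be a numerically flat bundle \cite{DPS1} and $F$ a Nakano semi-positive bundle on $X$. Then $\omega_X\otimes K\otimes F$ satisfies torsion freeness, injectivity and vanishing.

\subsubsection{Example: local systems which are not semisimple}
Let $\cV$ be the canonical extension of any local system on $U$ with unipotent local monodromy. It admits a Griffiths transverse filtration whose graded Higgs sheaf is semistable and locally free, with vanishing Chern classes \cite[\S1.1 and Theorem 2.2]{La}. If $K$ is the smallest nonzero step of such a filtration, Theorem \ref{thm_main}(1) applies to $\omega_X\otimes K$. For the Hodge filtration of a polarized variation this is the sheaf considered by Koll\'ar and Saito.

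\subsection{Applications}
The standard consequences of the vanishing theorem carry over.

\begin{cor}\label{cor_app}
Let $\sF$ be as in Theorem \ref{thm_main}, and let $f:X\to Y$ be a morphism to a projective variety. For $M$ very ample, $R^qf_*\sF\otimes M^{\dim Y+1}$ is globally generated. If $Y$ is an abelian variety, then $R^qf_*\sF$ is a GV-sheaf.
\end{cor}

\subsection{Organization of the article}
In \S2 we construct a $C^\infty$ splitting of a filtration of $H$ with polystable quotients, and control it along $D$. For $D=\emptyset$ such splittings come from Simpson's formality theorem \cite[\S3]{Si2}; for extensions on open curves see also \cite{Tr}. We embed $H$ into the Higgs bundle of a variation of mixed Hodge structure by universal extensions, an idea familiar from \cite{ES,BBT}. We then apply Deligne's splitting pointwise, as Pearlstein does in \cite{Pe}.

In \S3 we prove Theorem \ref{thm_main} by computing the cohomology of $\sF$ with a finite dimensional complex of closed holomorphic forms. This combines the harmonic theory of Enoki \cite{En} and Takegoshi \cite{Ta} with an analogue of the derivative complex of Green--Lazarsfeld \cite{GL}. Theorem \ref{thm_counter} and Corollary \ref{cor_app} are proved in \S4.

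\section{Nonabelian Hodge theory for semistable systems of Hodge bundles}

\subsection{Parabolic bundles}\label{sec_par}
Choose local coordinates with $D=\{z_1\cdots z_r=0\}$ and put $\rho=|z_1\cdots z_r|$. A parabolic bundle $E$ locally has a frame $e_j$ and real numbers $a_{ji}$ such that
$${}_NE=\bigoplus_j\sO\big(\lfloor N-\textstyle\sum_ia_{ji}D_i\rfloor\big)e_j$$
for each $\bR$-divisor $N$ supported on $D$. The $a_{ji}$, taken modulo $\bZ$, are the \emph{weights} along $D_i$. The \emph{model metric} makes the frame orthogonal, with $|e_j|=\prod_i|z_i|^{-a_{ji}}$. If we normalize so that $0\leq a_{ji}<1$, the $e_j$ are a basis of ${}_{<D}E$. Thus ${}_{<D}E$ consists of the holomorphic sections that are locally $L^2$ for the model metric. Tensor products and pullbacks are defined through frames and model metrics.

We call a quantity on $U$ \emph{slow} if it is $O(\rho^{-\epsilon})$ for every $\epsilon>0$, locally on $X$. In pointwise growth estimates, forms are measured in the coframe $dz_i/z_i$ $(i\leq r)$, $dz_i$ $(i>r)$ and its conjugate. A metric is \emph{adapted} if it and the model metric bound each other up to slow factors. Tame harmonic metrics are adapted to their parabolic bundles \cite[Chapter 13]{Mo2}.

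\begin{lem}\label{lem_bounds}
Let $h$ be an adapted Nakano semi-positive metric on $E$, and let $h_0$ be a smooth metric on ${}_{<D}E$. Then locally
$$h_0\lesssim h\lesssim\rho^{2c-2}h_0\quad\text{for some }c>0.$$
Consequently ${}_{<D}E$ is the sheaf of holomorphic sections that are locally $L^2$ for $h$.
\end{lem}
\begin{proof}
The upper bound holds because $a_{ji}<1$. Let $\xi$ be a local holomorphic section of the dual of ${}_{<D}E$. Its norm is slow, and $\log|\xi|$ is plurisubharmonic on $U$. Hence $\log|\xi|+\epsilon\log\rho$ extends to a plurisubharmonic function. On a polydisc this function is bounded by its maximum on the distinguished boundary. Letting $\epsilon\to0$ shows that $|\xi|$ is bounded, which is the lower bound.
\end{proof}

\subsection{The polystable case}\label{sec_poly}
For a harmonic bundle, $\partial+\dbar$ denotes the Chern connection and $\bar\theta$ the adjoint of $\theta$. A \emph{summand} is a subbundle stable under $\partial$, $\dbar$, $\theta$ and $\bar\theta$. Its orthogonal complement is again a summand.

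\begin{proof}[Proof of Proposition \ref{prop_top}]
\emph{Step 1.} Consider any tame harmonic bundle on $U$. The residues of $\theta$ have finitely many eigenvalues. Choose $\lambda$ of modulus one so that $\lambda\nu\notin\bR$ for every nonzero integral combination $\nu$ of them. We claim that a subbundle $S$ preserved by the flat connection $\partial+\dbar+\lambda\theta+\bar\lambda\bar\theta$ is a summand.

It suffices to check this on smooth curves transverse to $D$. There the local system, filtered by growth, is polystable of degree zero. By Simpson's table \cite[p.~720]{Si1}, a residue eigenvalue $\mu$ contributes a weight proportional to $\operatorname{Re}(\lambda\mu)$, and a monodromy eigenvalue whose log-modulus is proportional to $\operatorname{Im}(\lambda\mu)$. Let $\nu$ be the sum of the eigenvalues which contribute to $S$. The determinants of the local monodromies of $S$ have product one, so $\operatorname{Im}(\lambda\nu)=0$. Hence $\nu=0$ and $\deg S=0$. So $S$ is a direct summand of the filtered local system, and the claim follows from the equivalence of categories in \cite{Si1}.

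Let $J$ be a holomorphic subbundle killed by $\bar\theta$. The iterated $(\partial+\lambda\theta)$-derivatives of its sections span a flat subbundle. By the claim, this is the smallest summand $\langle J\rangle$ containing $J$. Therefore
\begin{equation}\label{eq_span}
\langle J\rangle\text{ lies in every subbundle which contains $J$ and is stable under $\partial$ and $\theta$.}
\end{equation}

\emph{Step 2.} The hypotheses say that $K$ is parallel for $\partial+\dbar$ and that $\bar\theta K=0$. Replace $H$ by $\langle K\rangle$. Fix $t$ of modulus one, not a root of unity. In the harmonic bundle $(H,\theta)\oplus(H,t\theta)$ put $K_\pm=\{(v,\pm v):v\in K\}$. The subbundle $K_-^\perp$ contains $K_+$ and is stable under $\partial$ and the Higgs field. By \eqref{eq_span} we get $\langle K_+\rangle\perp K_-$, and hence $\langle K_+\rangle\perp\langle K_-\rangle$.

The involution $(v,w)\mapsto(v,-w)$ exchanges these two summands, so $|v|=|w|$ on $\langle K_+\rangle$. Both projections of $\langle K_+\rangle$ are summands containing $K$, so they equal $H$. Thus $\langle K_+\rangle$ is the graph of a parallel isometry $T$ with $T|_K=1$ and $T\theta=t\theta T$. For $j>0$ let $H^{(-j)}$ be the $t^j$-eigenspace of $T$. By \eqref{eq_span}, $H=K\oplus\bigoplus_{j>0}H^{(-j)}$. The projectors are holomorphic and bounded, so this is a decomposition of parabolic bundles.
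\end{proof}

The top piece of a polystable system has curvature $-\bar\theta\wedge\theta$ for the Hodge metric, so it is Nakano semi-positive. The sheaf in \cite[Theorem 1.1]{SZ} is identified in \cite[\S3.3]{SZ} with the sheaf of locally $L^2$ holomorphic $n$-forms with values in $K\otimes F\otimes L$. By Lemma \ref{lem_bounds} this is our $\sF$.

\subsection{Admissible variations}
By a \emph{variation} $\bW=(\cV,\nabla,W,F,\bar F)$ we mean an admissible graded-polarizable complex variation of mixed Hodge structure on $U$ with unipotent local monodromy. This is the same as a real one with an action of $\bC$, so the real theory applies. From now on $F$ denotes the Hodge filtration. We use the following known facts.

\begin{thm}\label{thm_facts}
Let $\bW$ be a variation.
\begin{enumerate}
\item \emph{(\cite{Sch,CKS,Ka})} The filtrations $F$ and $W$ extend to the canonical extension of $\cV$, with $\gr_F\gr^W$ locally free. This defines a graded logarithmic Higgs bundle $\gr_F\bW$ on $X$. The functor $\gr_F$ is exact and commutes with tensor operations and pullback. The Hodge metric of $\gr^W\cV$ is adapted to the canonical extension.
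\item \emph{(\cite[2.14, 3.11, 3.27]{Sa1})} $H^k(U,\bW)$ has a functorial mixed Hodge structure. Its Hodge filtration comes from the filtered logarithmic de Rham complex, whose spectral sequence degenerates at $E_1$. The evaluation maps $H^0(U,\bW)\to\bW_x$ are morphisms of mixed Hodge structures.
\item \emph{(\cite[3.27, \S4]{Sa1})} Every morphism $\bC\to H^1(U,\bW)$ of mixed Hodge structures is the class of an extension of $\bC$ by $\bW$ in the category of variations.
\item \emph{(\cite{Sch,StZ})} On a punctured disc, $\bW$ has a functorial limit mixed Hodge structure, on which the logarithm of monodromy has type $(-1,-1)$. If $\bW$ is pure, single-valued flat sections have bounded Hodge norm, and $\theta=O(1/|\log|z||)$.
\end{enumerate}
\end{thm}

Statement (3) is the adjunction for $U\to\mathrm{pt}$, combined with the vanishing of $\operatorname{Ext}^2$ for mixed Hodge structures.

Let $\sS(X,D)$ be the category of semistable systems of Hodge bundles with integral weights, $c_1=0$ and $c_2\cdot A^{n-2}=0$. We regard its objects as graded logarithmic Higgs bundles on $X$.

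\begin{thm}\label{thm_S}
\begin{enumerate}
\item \emph{(\cite[Theorem 2.1]{La}, transferred to $\bC$ by reduction modulo $p$)} In any filtration of an object of $\sS(X,D)$ by Higgs subsheaves with torsion free quotients of slope zero, the quotients are locally free with vanishing Chern classes.
\item \emph{(\cite{Si1,Mo1})} The polystable objects of $\sS(X,D)$ are the $\gr_F\bV$, where $\bV$ is a pure variation with $F^1=0$.
\end{enumerate}
\end{thm}

By (1), a morphism in $\sS(X,D)$ induces a generically invertible map between two vector bundles of degree zero, namely its coimage and the saturation of its image. So morphisms have constant rank, and $\sS(X,D)$ is an abelian category of finite length. Simple objects are polystable, because the socle of a graded Higgs bundle is graded. By (2), the objects are therefore the iterated extensions of the $\gr_F\bV$. In particular they pull back along morphisms of log smooth pairs, and $\gr_F\bW\in\sS(X,D)$ for every variation with $F^1=0$.

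\begin{lem}\label{lem_red}
It suffices to prove Theorem \ref{thm_main} for $H\in\sS(X,D)$.
\end{lem}
\begin{proof}
If $H$ is polystable, replace $(H,E)$ by $(\sO_X,K\otimes E)$. Otherwise $(*)$ holds.

Suppose first that $H$ has rational weights. Take a Galois Kawamata covering $\pi:(X',D')\to(X,D)$ \cite[Theorem 1-1-1]{KMM} on which they become integral. The pullback $\pi^*H$ is semistable, since its maximal destabilizing subsheaf would descend. So $\pi^*H\in\sS(X',D')$. This uses only $c_1=0$ and $c_2\cdot A^{n-2}=0$, and all Chern classes then vanish by Theorem \ref{thm_S}. Polystability on the general fibre is preserved, since harmonic metrics pull back. Let $\sF'$ be the sheaf formed from $\pi^*H$ and $\pi^*E$. Pullback and trace preserve square integrability of $n$-forms for the model metrics, so $\sF$ is a direct summand of $\pi_*\sF'$. All four assertions pass from $(\sF',f\circ\pi)$ to $(\sF,f)$.

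In general, list the distinct weights of $H$ along each $D_i$ in a vector $a$, and let $\Lambda$ be the smallest rational affine subspace containing $a$. A rational affine function which vanishes at $a$ vanishes on $\Lambda$. For $t\in\Lambda$ near $a$, let $H(t)$ be obtained by moving the weights to $t$ without changing the lattices. Rational weights do not move, so $\sF$ is unchanged by $(*)$. Also $c_1(H(t))=0$.

The parabolic degree of a saturated subsheaf is an affine function of $t$ with integral coefficients, whose linear part lies in a finite set. Hence all these functions have constant sign on a neighbourhood of $a$ in $\Lambda$. The same is true on the general fibres, uniformly. So $H(t)$ is semistable, and it is polystable on the general fibre if $H$ is.

Finally, $Q(t)=c_2(H(t))\cdot A^{n-2}$ is a rational polynomial of degree at most two on $\Lambda$. The Bogomolov inequality for semistable logarithmic Higgs bundles \cite{Mo1,La}, applied on Kawamata coverings, gives $Q\geq0$ near $a$. As $Q(a)=0$, the derivatives of $Q$ in rational directions vanish at $a$. They are rational affine functions, so they vanish on $\Lambda$, and $Q=0$. Now apply the first case to a rational $t$.
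\end{proof}

\subsection{Deligne's splitting}
Let $V$ be a complex mixed Hodge structure, with $\gr^WV=\bigoplus V^{p,q}$. A \emph{splitting} of a filtered space is a filtered isomorphism to its graded space which induces the identity on graded pieces. An endomorphism of $\gr^WV$ has \emph{Hodge type} $(a,b)$ if it maps $V^{p,q}$ to $V^{p+a,q+b}$.

By Deligne \cite{De}, there is a unique pair $g,\bar g$ of splittings of $W$, respecting $F$ and $\bar F$ respectively, such that
$$\delta:=g\bar g^{-1}-1\quad\text{involves only Hodge types $(a,b)$ with $a,b<0$.}$$
The pair is functorial and compatible with tensor operations. It can be computed from arbitrary splittings $s,\bar s$ respecting $F,\bar F$. Indeed, a type with $a+b<0$ satisfies exactly one of the conditions $a\geq0$; $b\geq0$; $a,b<0$. Induction on $-(a+b)$ therefore gives a unique factorization
\begin{equation}\label{eq_factor}
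s\bar s^{-1}=u^{-1}(1+\delta)\bar u,\qquad g=us,\quad\bar g=\bar u\bar s,
\end{equation}
where $u-1$ and $\bar u-1$ lower the weight and have $a\geq0$ and $b\geq0$ respectively. The factors are obtained from $s\bar s^{-1}$ by finitely many sums, products and projections to Hodge types.

We apply this at each point of a variation. On $\cV_0=\gr^W\cV$ we have the Hodge metric and the flat connection $\nabla_0=\partial+\dbar+\theta+\bar\theta$. Here $\theta$ and $\bar\theta$ have Hodge types $(-1,1)$ and $(1,-1)$. The map $g$ also induces a $C^\infty$ isomorphism $\gr_F\bW|_U\to\cV_0$, denoted by the same letter. Write
$$g\nabla g^{-1}=\nabla_0+\eta.$$
Let $\eta_1$ be the part of $\eta$ with $a+b=-1$, and let $\delta_1$ be the part of $\delta$ with $a=-1$.

\begin{lem}\label{lem_deligne}
\begin{enumerate}
\item $g$, $g^{-1}$ and $\eta$ are slow.
\item $\nabla_0\eta_1=0$. The forms $\eta_1^{1,0}$ and $\eta_1^{0,1}$ have Hodge types $(-1,0)$ and $(0,-1)$, and
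$$\eta^{0,1}=\eta_1^{0,1}-[\bar\theta,\delta_1].$$
\item The restriction of $\eta_1$ to a disc transverse to $D$ at a smooth point is $O(1/|\log|z||)$.
\item For a morphism $\phi:\gr_F\bW\to\gr_F\bW'$ of graded Higgs bundles, $g'\phi g^{-1}$ commutes with $\partial$, $\dbar$, $\theta$ and $\bar\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Apply Theorem \ref{thm_facts}(1) to $\bW$ and its conjugate. Locally on $X$ we may take $s$ holomorphic on the canonical extension, and $\bar s$ antiholomorphic on the conjugate one. In flat frames on sectors, $s^{\pm1}$, $\bar s^{\pm1}$ and their differentials have logarithmic growth. The Hodge metric, its inverse and $\theta$ are slow. Hence the Hodge projectors and their $\nabla_0$-derivatives are slow. Now use \eqref{eq_factor}.

(2) The first equation is the part of weight $-1$ of $(\nabla_0+\eta)^2=0$. Write $\bar g\nabla\bar g^{-1}=\nabla_0+\zeta$. Both $\eta$ and $\zeta$ have $a+b<0$. Holomorphicity and transversality of $F$ give $a\geq0$ for $\eta^{0,1}$ and $a\geq-1$ for $\eta^{1,0}$. Likewise $b\geq0$ for $\zeta^{1,0}$ and $b\geq-1$ for $\zeta^{0,1}$. Moreover
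$$\eta=(1+\delta)\zeta(1+\delta)^{-1}-(\nabla_0\delta)(1+\delta)^{-1}.$$
Since $\delta$ has $a+b\leq-2$, the form $\eta_1$ is also the part of weight $-1$ of $\zeta$. This determines its Hodge types. In the $(0,1)$-form part of the right side, the only terms with $a\geq0$ are the component of $\zeta^{0,1}$ of Hodge type $(0,-1)$ and $-[\bar\theta,\delta_1]$. This gives the formula.

(3) Restrict to the punctured disc. The quotient $W_k/W_{k-2}$ defines an extension $0\to\bV\to\bE\to\bC\to0$, where $\bV=\Hom(\gr_k^W,\gr_{k-1}^W)$ is pure of weight $-1$. Since $\bV=F^0\oplus\bar F^0$, the element $1$ has a unique lift $e$ in $F^0\cap\bar F^0$. This lift is induced by $g^{-1}$, and $\nabla e$ is the corresponding block of $\eta_1$.

On limit mixed Hodge structures, the cokernel of the monodromy logarithm $\bV_{\lim}\to\bV_{\lim}(-1)$ has weights $\geq1$. By the snake lemma, the invariant part of $\bE_{\lim}$ surjects onto $\bC$. By strictness, $1$ has single-valued flat lifts $e'$ and $e''$ lying in the limits of $F^0$ and $\bar F^0$. Hence $e'+zv'\in F^0$ and $e''+\bar zv''\in\bar F^0$, for sections $v'$ and $v''$ of the canonical and conjugate canonical extensions of $\bV$. If $P$ is the Hodge projector of $\bV$ onto $F^0$, then
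$$e=e'+zv'-P(e'-e''+zv'-\bar zv'').$$
The terms $zv'$, $\bar zv''$ and their derivatives are $O(|z|^{1/2})$. By Theorem \ref{thm_facts}(4), $e'-e''$ is bounded and $\nabla P=[\theta+\bar\theta,P]=O(1/|\log|z||)$. This proves (3).

(4) By Theorem \ref{thm_facts}(2), $\phi$ is an element of $\gr_F^0T$, where $T=H^0(U,\Hom(\bW,\bW'))$. Lift it to $g^{-1}(\bigoplus_qT^{0,q})$. Evaluation at a point is a morphism of mixed Hodge structures, so it commutes with Deligne's splitting. Hence $g'\phi g^{-1}$ is the section of $\gr^W\Hom(\bW,\bW')$ defined by an element of $\bigoplus_qT^{0,q}$. It is therefore flat and preserves $p$. Separating degrees gives the four commutation relations.
\end{proof}

\subsection{Splitting a semistable system}
\begin{lem}\label{lem_embed}
Every $H\in\sS(X,D)$ embeds into $\gr_F\bW$ for a variation $\bW$ with $F^1=0$.
\end{lem}
\begin{proof}
We use induction on the length. Write $0\to H'\to H\to\gr_F\bV\to0$ with $\bV$ pure and nonzero, and embed $H'$ into some $\gr_F\bW'$. The pushout $\widetilde H\supset H$ is an extension of $\gr_F\bV$ by $\gr_F\bW'$. Such extensions are classified by the first hypercohomology of $\gr_F^0$ of the logarithmic de Rham complex of $\Hom(\bV,\bW')$. By Theorem \ref{thm_facts}(2), the class of $\widetilde H$ is an element
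$$\xi\in\gr_F^0T,\qquad T=H^1(U,\Hom(\bV,\bW')).$$

The subspace $\bigoplus_{p\leq0}T^{p,q}$ is stable under $\delta$. So its preimages under $g$ and $\bar g$ agree and form a mixed Hodge substructure $T_0\subset T$, with $F^1T_0=0$ and $\gr_F^0T_0=\gr_F^0T$. By Theorem \ref{thm_facts}(3), the inclusion $T_0\to T$ is the class of an extension of variations
$$0\to\bW'\to\bW''\to T_0\otimes\bV\to0.$$
The connecting maps of the filtered de Rham complexes show that the pullback of $\gr_F\bW''$ along $\xi\otimes1:\gr_F\bV\to\gr_F(T_0\otimes\bV)$ has class $\xi$. Hence $\widetilde H$ embeds into $\gr_F(\bW''\oplus\bV)$.
\end{proof}

\begin{prop}\label{prop_split}
Let $H\in\sS(X,D)$ have top piece $K$. There are a filtration of $H$ with polystable quotients, Hodge metrics on these quotients, and a graded $C^\infty$ splitting $g:H|_U\to\gr H|_U$ with the following properties.
\begin{enumerate}
\item The map $g:K\to\gr K$ and its inverse are slow.
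\item Write $g\dbar g^{-1}=\dbar+\alpha$ on $\gr K$. The adjoint of $\alpha$ is
$$\alpha^*=\psi+\gamma\theta,$$
where $\gamma:\gr H^{(-1)}\to\gr K$ is smooth on $U$ and $\psi$ is a slow $(1,0)$-form with values in $\End(\gr K)$. The form $\psi$ is the restriction to $\gr K$ of a $\nabla_0$-closed $1$-form $\Psi$ with values in $\End(\gr H)$. On each disc transverse to $D$ at a smooth point, $\psi=O(1/|\log|z||)$.
\item If $Z\subset X$ is a smooth subvariety transverse to $D$ and $H|_Z$ is polystable, then $g|_Z$ is an isomorphism in $\sS(Z,D\cap Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma \ref{lem_embed} to $H$ and then to the cokernel. This presents $H$ as the kernel of a morphism $\gr_F\bW\to\gr_F\bW'$. By Lemma \ref{lem_deligne}(4), $g(H)\subset\cV_0$ is a summand graded by $p$. Let $\pi$ be the orthogonal projector onto it.

Put $H_k=H\cap W_k$. Each $g(H_k)=g(H)\cap W_k\cV_0$ is a graded summand. Let $J_k$ be the orthogonal complement of $g(H_{k-1})$ in $g(H_k)$. Projection to $\gr_k^W$ is flat and graded, and identifies $J_k$ with $H_k/H_{k-1}$. We use these maps to identify $g(H)=\bigoplus J_k$, with its metric, with $\gr H$. Then $g$ is a splitting, and (1) follows from Lemma \ref{lem_deligne}(1).

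As $F^1=0$, the operator $\bar\theta$ kills the top piece. So Lemma \ref{lem_deligne}(2) gives
$$\alpha=\pi\eta_1^{0,1}\pi-\bar\theta\,\pi\delta_1\pi\quad\text{on }\gr K.$$
Let $\Psi$ be the adjoint of $\pi\eta_1\pi$ for the flat Hermitian form which is $(-1)^p$ times the Hodge metric in degree $p$. Then $\Psi$ is $\nabla_0$-closed. Its $(0,1)$-part raises $p$ and therefore kills $\gr K$. Its $(1,0)$-part is $(\pi\eta_1^{0,1}\pi)^*$. With Lemma \ref{lem_deligne}(1) and (3), this proves (2).

For (3), write $H|_Z=\gr_F\bV$ with $\bV$ pure, and apply Lemma \ref{lem_deligne}(4) to the inclusion $\gr_F\bV\to\gr_F\bW|_Z$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Closed holomorphic forms}
Fix a K\"ahler form $\omega$ on $X$. Put $x=-\log|s_D|^2$, for a smooth metric on $\sO_X(D)$ scaled so that $x$ is large. As in \cite{Fu}, we use the K\"ahler form
\begin{equation}\label{eq_metric}
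\tom=2\omega+i\partial\dbar\frac1{\log x}\ \geq\ \omega+\frac{i\partial x\wedge\dbar x}{(x\log x)^2}
\end{equation}
on $U$. It has bounded potentials locally on $X$. It is complete, because $\log\log x$ has bounded gradient.

Let $(G,h)$ be a Nakano semi-positive parabolic bundle, with Chern connection $\nabla_h$ and curvature $\Theta$, and put $\sG={}_{<D}G$. We write $\{\cdot,\cdot\}$ for the sesquilinear pairing on $G$-valued forms. Throughout, $p+q=n$. Define
$$P^p(\sG)=\{\sigma\in H^0(X,\Omega_X^p\otimes\sG):\nabla_h\sigma=0\text{ on }U\}.$$
For a $(p,0)$-form put $R(\sigma)=i^{p^2}\{i\Theta\sigma,\sigma\}\wedge\tom^{q-1}$, with $R=0$ if $q=0$. Nakano semi-positivity gives $R(\sigma)\geq0$. If $G$ is a tensor product of Nakano semi-positive bundles, $R$ is a sum of nonnegative terms, one for each factor.

The next lemma is a version of the hard Lefschetz theorem of \cite{En,Ta,DPS2,SZ0}. We include the proof because the spaces involved must be identified exactly.

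\begin{lem}\label{lem_closed}
\begin{enumerate}
\item $P^p(\sG)$ consists of the holomorphic $G$-valued $p$-forms on $U$ which are $L^2$ for $\tom$ and satisfy $R(\sigma)=0$.
\item The map $\sigma\mapsto[\omega^q\wedge\sigma]$ is an isomorphism $P^p(\sG)\to H^q(X,\omega_X\otimes\sG)$.
\item For $\sigma\in P^p(\sG)$ and a smooth $\dbar$-closed $\sG$-valued $(n,q)$-form $u$ on $X$, the integral $\int_U\{u,\sigma\}$ depends only on the class of $u$.
\end{enumerate}
\end{lem}
\begin{proof}
When the K\"ahler form increases, the $L^2$ norm of an $(n,q)$-form decreases and that of a $(p,0)$-form increases. So, by Lemma \ref{lem_bounds}, a holomorphic form which is $L^2$ for $\tom$ extends to a section of $\Omega^p_X\otimes\sG$.

Conversely let $\sigma\in P^p(\sG)$. Then $T=i^{p^2}\{\sigma,\sigma\}$ is closed and positive on $U$, of finite mass. By the Skoda--El Mir theorem its extension by zero is closed on $X$. In \eqref{eq_metric}, replace $1/\log x$ by a regularized maximum of $1/\log x$ and $1/\nu$. This gives K\"ahler forms $\omega_\nu$ on $X$ in the class of $2\omega$, converging to $\tom$ on $U$. Fatou's lemma yields $\int_UT\wedge\tom^q\leq\int_XT\wedge(2\omega)^q$. So $\sigma$ is $L^2$ for $\tom$. Also $\Theta\sigma=\nabla_h^2\sigma=0$.

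Every $(n,q)$-form is uniquely $v=\tom^q\wedge\sigma$, and $\sigma$ is a constant multiple of $*v$. For compactly supported forms the Bochner--Kodaira--Nakano identity reads
$$\|\dbar v\|^2+\|\dbar^*v\|^2=c_1\|\dbar\sigma\|^2+c_2\int_UR(\sigma),\qquad c_1,c_2>0,$$
and $\dbar^*v=0$ is equivalent to $\nabla_h^{1,0}\sigma=0$. Apply the identity with the cut-off functions of the complete metric. For an $L^2$ form, it shows that these conditions are equivalent: $v$ is harmonic; $\dbar\sigma=0$ and $R(\sigma)=0$; $\nabla_h\sigma=0$. This proves (1), and identifies $P^p(\sG)$ with the space of harmonic $(n,q)$-forms.

On a small ball $V\subset X$, write $\tom=i\partial\dbar\Phi$ with $\Phi$ bounded. The $L^2$ estimate of \cite{Dem}, for the metric $he^{-\Phi}$ on $V\setminus D$, solves $\dbar$ for $L^2$ forms of type $(n,q)$ with $q>0$. So the $L^2$ Dolbeault complex is a fine resolution of $\omega_X\otimes\sG$ on $X$. Its cohomology is finite dimensional, hence is represented by harmonic forms. Thus the two spaces in (2) have the same dimension.

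Smooth forms on $X$ lie in this complex, and the integral in (3) is a multiple of the inner product with the harmonic form $\tom^q\wedge\sigma$. This gives (3). Finally $\int_U\{\omega^q\wedge\sigma,\sigma\}\neq0$ for $\sigma\neq0$, which gives (2).
\end{proof}

\subsection{A finite dimensional model}
By Lemma \ref{lem_red} we assume from now on that $H\in\sS(X,D)$. Fix the data of Proposition \ref{prop_split}, and put
$$\sE=K\otimes{}_{<D}E,\qquad\sE_0=\gr K\otimes{}_{<D}E,$$
so that $\sF=\omega_X\otimes\sE$. The product metric $h$ on $\sE_0$ is Nakano semi-positive and adapted.

\begin{lem}\label{lem_key}
$\alpha^*\wedge P^p(\sE_0)\subset P^{p+1}(\sE_0)$.
\end{lem}
\begin{proof}
We may assume $p<n$. Let $\sigma\in P^p(\sE_0)$. The curvature of $\gr K$ is $-\bar\theta\wedge\theta$, and its contribution to $R(\sigma)$ is a positive multiple of $|\theta\wedge\sigma|^2$. So $\theta\wedge\sigma=0$. Also $\bar\theta\wedge\sigma=0$. Therefore $\sigma$ is closed for the tensor product of $\nabla_0$ with the Chern connection of $E$. The same is then true of
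$$\tau:=\alpha^*\wedge\sigma=\psi\wedge\sigma=\Psi\wedge\sigma.$$
Taking the component in $\sE_0$, we find $\nabla_h\tau=0$. In particular $\tau$ is holomorphic on $U$.

It remains to extend $\tau$ across $D$. By Hartogs' theorem we may work where $D=\{z=0\}$ is smooth. Write $\sigma=dz\wedge\sigma'+\sigma''$ and $\psi=\psi'\,dz/z+\psi''$, where the primed forms do not involve $dz$. Then
$$\tau=\frac{dz}z\wedge\tau'+\psi''\wedge\sigma'',\qquad\tau'=\psi'\sigma''-z\,\psi''\wedge\sigma'.$$
Both $\tau'$ and $\psi''\wedge\sigma''$ are holomorphic and slow in a frame of $\sE_0$, so they extend. We must show that $\tau'$ vanishes on $D$.

Suppose it is nonzero at some point of $D$. By Lemma \ref{lem_bounds}, near this point $|\tau'|_h$ is bounded below and $|z\,\psi''\wedge\sigma'|_h\to0$ as $z\to0$. On each coordinate disc in the $z$-direction we have $\psi'=O(1/|\log|z||)$. Hence $|\sigma''|_h\gtrsim|\log|z||$ on each such disc, and Fubini's theorem gives
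$$\int\frac{|\sigma''|_h^2}{|z|^2\,|\log|z||^3}\,\omega^n=\infty.$$
On the other hand $\sigma$ is $L^2$ for $\tom$ and $q\geq1$. By \eqref{eq_metric}, $|\partial x\wedge\sigma|^2_{h,\omega}(x\log x)^{-2}$ is integrable. As $\partial x+dz/z$ is smooth, this is a contradiction.
\end{proof}

Let $C^q$ be the space of antilinear functionals on $P^{n-q}(\sE_0)$, and define $d:C^q\to C^{q+1}$ by $(d\ell)(\sigma)=(-1)^{n+q}\ell(\alpha^*\wedge\sigma)$. If $u$ is a smooth $\sE$-valued $(n,q)$-form on $X$, then $gu$ is $L^2$ for $\omega$, by Lemma \ref{lem_bounds} and the slowness of $g$. So it is $L^2$ for $\tom$, and we can define
$$\Pi:A^{n,q}(X,\sE)\to C^q,\qquad\Pi(u)(\sigma)=\int_U\{gu,\sigma\}.$$

\begin{prop}\label{prop_model}
$(C^\bullet,d)$ is a complex and $\Pi$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
For $u\in A^{n,q}(X,\sE)$ and $\sigma\in P^{n-q-1}(\sE_0)$ we have
$$d\{gu,\sigma\}=\{g\dbar u,\sigma\}-(-1)^{n+q}\{gu,\alpha^*\wedge\sigma\}.$$
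By Lemmas \ref{lem_closed} and \ref{lem_key}, the form $\{gu,\sigma\}$ and both terms on the right are integrable for the complete metric $\tom$. Stokes' theorem therefore gives $\Pi\dbar=d\Pi$. Testing against forms with compact support in $U$ shows that $\Pi$ is surjective, so $d^2=0$.

The filtration of $K$ filters $A^{n,\bullet}(X,\sE)$. The orthogonal decomposition $\sE_0=\bigoplus_j\gr_j\sE$ decomposes $C^\bullet$, and $d$ strictly lowers $j$ because $\alpha$ does. The map $\Pi$ is filtered. On the $j$-th graded piece it is the pairing of $A^{n,\bullet}(X,\gr_j\sE)$ with $P^{n-\bullet}(\gr_j\sE)$, with zero differential on the target. This is a quasi-isomorphism by Lemma \ref{lem_closed}.
\end{proof}

\begin{cor}\label{cor_inj}
Let $L$ be semi-positive, $k,l\geq1$ and $0\neq s\in H^0(X,L^l)$. Then $s:H^q(X,\sF\otimes L^k)\to H^q(X,\sF\otimes L^{k+l})$ is injective for every $q$.
\end{cor}
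\begin{proof}
Let $C_k^\bullet$ be the complex attached to $E\otimes L^k$. The forms $g$ and $\alpha$ do not depend on $k$. If $\sigma\in P^p(\sE_0\otimes L^k)$, the contributions of $\sE_0$ and of $L$ to $R(\sigma)$ both vanish, since $k\geq1$. Hence $R(s\sigma)=0$, and $s\sigma\in P^p(\sE_0\otimes L^{k+l})$ by Lemma \ref{lem_closed}(1). Multiplication by $s$ commutes with $\alpha^*$, so its transpose $s^t$ is a map of complexes. Consider
$$A^{n,\bullet}(X,\sE\otimes L^k)\xrightarrow{\ s\ }A^{n,\bullet}(X,\sE\otimes L^{k+l})\xrightarrow{\ \Pi\ }C^\bullet_{k+l}\xrightarrow{\ s^t\ }C^\bullet_k.$$
The composite is the filtered map $u\mapsto\int_U|s|^2\{gu,\cdot\}$. On a graded piece, it sends the class of $\omega^q\wedge\sigma$, for $\sigma\neq0$, to a functional which is nonzero at $\sigma$. By Lemma \ref{lem_closed}(2) it is a quasi-isomorphism on every graded piece. Hence the composite is a quasi-isomorphism, and its first arrow is injective on cohomology.
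\end{proof}

\subsection{Proof of Theorem \ref{thm_main}(1)}
For projective $Y$, we deduce the three assertions from Corollary \ref{cor_inj} by Koll\'ar's arguments \cite{Ko}.

\emph{Step 1: injectivity and torsion freeness for projective $Y$.} Let $M$ be ample and $a\gg0$. By Serre vanishing,
$$H^q(X,\sF\otimes L^j\otimes f^*M^a)=H^0(Y,R^qf_*(\sF\otimes L^j)\otimes M^a)\quad\text{for }j=k,\ k+l.$$
Apply Corollary \ref{cor_inj} to $E\otimes f^*M^a$. It shows that the kernel of $R^qf_*(s)$, twisted by $M^a$, has no sections. So the kernel is zero. The torsion subsheaf of $R^qf_*\sF$ is killed by a nonzero section of a power of $M$. Taking $L=f^*M$ shows that it vanishes.

\emph{Step 2: arbitrary $Y$.} The space $Y$ is Moishezon, so $f$ is a morphism of proper algebraic spaces \cite[Theorem 7.3]{Art}. Both assertions can be checked on affine \'etale charts $V\to Y$. A connected component $X^\circ$ of $X\times_YV$ is smooth and quasi-projective, and maps properly onto an irreducible component $V^\circ$ of $V$. Choose a smooth projective compactification $X'$ of $X^\circ$ which maps to $X$ and to a projective closure of $V^\circ$, and on which the preimage of $D$ has simple normal crossings. By properness, $X^\circ$ is the whole preimage of $V^\circ$. Pull back $H$, $E$, $L$ and $s$ to $X'$. The resulting sheaf agrees on $X^\circ$ with the pullback of $\sF$, so Step 1 applies.

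\emph{Step 3: vanishing.} We use induction on $\dim Y$, the case of a point being trivial. For $l\gg0$, let $X_1$ be the preimage of a general member of $|M^l|$. It is smooth and transverse to $D$. On each of its components, $\sF_1=\omega_{X_1}\otimes\sE|_{X_1}$ is a sheaf of the same kind as $\sF$. Torsion freeness gives exact sequences
$$0\to R^qf_*\sF\otimes M\to R^qf_*\sF\otimes M^{l+1}\to R^qf_*\sF_1\otimes M\to0.$$
By induction and Serre vanishing, $H^p(Y,R^qf_*\sF\otimes M)=0$ for $p\geq2$. The Leray spectral sequence then embeds $H^1(Y,R^qf_*\sF\otimes M)$ into $H^{q+1}(X,\sF\otimes f^*M)$. By Serre vanishing this subspace maps to zero in $H^{q+1}(X,\sF\otimes f^*M^{l+1})$. By Corollary \ref{cor_inj} it is zero.\qed

\subsection{Proof of Theorem \ref{thm_main}(2)}
Put $e=n-\dim Y$ and fix $0\leq q\leq e$. Let $Y^\circ\subset Y_{\rm reg}$ be a dense Zariski open set over which $(X,D)$ is log smooth and $H$ is polystable on the fibres $X_y$. We shrink $Y^\circ$ when needed, so that the direct images below are locally free and commute with base change.

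By Proposition \ref{prop_split}(3), $g_y=g|_{X_y}$ is a holomorphic isomorphism of systems of Hodge bundles. By Lemma \ref{lem_closed}, the space
$$P_y=g_y^{-1}P^{e-q}(\sE_0|_{X_y})\subset H^0(X_y,\Omega_{X_y}^{e-q}\otimes\sE)$$
is mapped isomorphically onto $H^q(X_y,\omega_{X_y}\otimes\sE)$ by $\omega^q$.

\emph{Step 1: the $P_y$ form a holomorphic subbundle of $f_*(\Omega_{X/Y}^{e-q}\otimes\sE)$ on $Y^\circ$.} We first treat the spaces $P^{e-q}(\sE_0|_{X_y})$. The statement is generic on $Y$, so after birational modifications we may assume that $Y$ is projective. Take a sufficiently ample $M$ with a metric of positive curvature. Then $H^q(X,\omega_X\otimes\sE_0\otimes f^*M)$ surjects onto the cohomology of each fibre over $Y^\circ$.

Every class in this group is $[\omega^q\wedge\sigma]$ with $\sigma\in P^{n-q}(\sE_0\otimes f^*M)$. Since $f^*M$ contributes zero to $R(\sigma)$, we have $f^*\Omega_Y^1\wedge\sigma=0$. Thus, locally over $Y^\circ$, $\sigma=f^*dy\wedge\sigma'$, where $dy$ generates $\omega_Y$ and $\sigma'$ is a holomorphic relative form. The equation $\nabla_h\sigma=0$ shows that $\sigma'|_{X_y}$ is closed. By Lemma \ref{lem_closed}(2), these restrictions span $P^{e-q}(\sE_0|_{X_y})$, whose dimension is constant. So these spaces form a holomorphic subbundle.

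Next consider the graded maps $H\to\gr H$ which commute with the relative Higgs fields. Their direct image is the kernel of a map of vector bundles on $Y^\circ$, which we may assume to have constant rank. So $g_y$ extends to a holomorphic isomorphism $\kappa$ of this kind over a neighbourhood of $y$. For nearby $y'$, the automorphism $g_{y'}\kappa_{y'}^{-1}$ of $\gr H|_{X_{y'}}$ is parallel, by Lemma \ref{lem_deligne}(4). Hence $P_{y'}=\kappa_{y'}^{-1}P^{e-q}(\sE_0|_{X_{y'}})$, which proves the claim.

\emph{Step 2: extension across the other fibres.} By Step 1, a section $c$ of $R^qf_*\sF$ on an open set $V$ determines a holomorphic section $\sigma(c)$ of
$$f^*\omega_Y\otimes\Omega_{X/Y}^{e-q}\otimes\sE\subset\Omega_X^{n-q}\otimes\sE$$
over $V\cap Y^\circ$. It is characterized by the conditions that its restrictions $\sigma_y$ lie in $P_y$ and that $[\omega^q\wedge\sigma(c)]=c$.

Shrink $V$ so that $c$ is represented by a smooth closed form $u$ on $f^{-1}(V)$. Let $u_y$ be the induced form on $X_y$. Lemma \ref{lem_closed}(3) gives
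$$\int_{X_y}\{\omega^q\wedge g\sigma_y,g\sigma_y\}=\int_{X_y}\{gu_y,g\sigma_y\}.$$
So $\|g\sigma_y\|\leq C\|gu_y\|$ for the metric $\omega|_{X_y}$, with $C$ depending only on $n$. Integrating over $V'\cap Y^\circ$ for $V'\Subset V$, we obtain
$$\int_{f^{-1}(V'\cap Y^\circ)}|g\sigma(c)|_{h,\omega}^2\,\omega^n\leq C^2\int_{f^{-1}(V')}|gu|_{h,\omega}^2\,\omega^n<\infty.$$
By Lemma \ref{lem_bounds}, the image of $\sigma(c)$ in the last quotient of the filtration of $\sE$ extends holomorphically. Subtract a local holomorphic lift, whose image under $g$ is also $L^2$, and repeat with the next quotient. We conclude that $\sigma(c)$ extends to a section of $\Omega_X^{n-q}\otimes\sE$ on $f^{-1}(V)$.

\emph{Step 3.} Since $R^qf_*\sF$ is torsion free, $[\omega^q\wedge\sigma(c)]=c$ on all of $V$. The $\sO_Y$-linear maps $c\mapsto\omega^q\wedge\sigma(c)$ therefore define a quasi-isomorphism
$$\bigoplus_qR^qf_*\sF[-q]\longrightarrow f_*\mathscr A_X^{n,\bullet}(\sE)\simeq Rf_*\sF.$$
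This completes the proof.\qed

\section{Examples and applications}

\subsection{Failure of the decomposition theorem}
\begin{proof}[Proof of Theorem \ref{thm_counter}]
If $\dim Y=\dim X$, only $f_*\sF$ can be nonzero, by Theorem \ref{thm_main}(1). If $\dim Y\leq1$, then $f$ factors through the normalization of $Y$, on which every bounded complex of coherent sheaves splits. This proves the first assertion.

Let $C$ be an elliptic curve and $X=C^3$, with coordinates $z_0,z_1,z_2$. Let $f:X\to Y=C^2$ forget $z_0$, and put $\xi_j=[d\bar z_j]\in H^1(X,\sO_X)$. Define $0\to\sO_X^2\to K\to\sO_X^2\to0$ by the class
$$\begin{pmatrix}\xi_1&\xi_0\\0&\xi_2\end{pmatrix}.$$
Then $K$ is semistable with vanishing Chern classes, and $\omega_X\otimes K\simeq K$. The connecting maps are
$$(a,b)\mapsto(\xi_1\wedge a+\xi_0\wedge b,\ \xi_2\wedge b).$$
This map is injective on $H^0(\sO_X^2)$, and its kernel on $H^1(\sO_X^2)$ is spanned by $(\xi_1,0)$. Hence
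$$h^0(X,K)=2,\qquad h^1(X,K)=(6-2)+1=5.$$

To compute the direct images, view $K$ as the trivial $C^\infty$ bundle with basis $m_1,m_2,e_1,e_2$ and holomorphic structure $\dbar+\sum T_jd\bar z_j$. The only nonzero values of the $T_j$ on the basis are
$$T_0e_2=m_1,\qquad T_1e_1=m_1,\qquad T_2e_2=m_2.$$
Forms which are constant along the fibres compute $Rf_*K$, because they do so for the graded pieces. Thus $f_*K$ and $R^1f_*K$ are given by $\ker T_0=\langle m_1,m_2,e_1\rangle$ and $\operatorname{coker}T_0=\langle m_2,e_1,e_2\rangle$, with the operators induced by $T_1$ and $T_2$. That is,
$$f_*K\simeq J_1\oplus\sO_Y,\qquad R^1f_*K\simeq J_2\oplus\sO_Y,$$
where $J_j$ is the extension of $\sO_Y$ by itself with class $\xi_j$. One has $h^0(J_j)=1$ and $h^1(J_j)=2$. Therefore
$$h^1(Y,f_*K)+h^0(Y,R^1f_*K)=4+2>5=h^1(X,K),$$
and the Leray spectral sequence has a nonzero differential $d_2$.

For general $n>m\geq2$, multiply the base and the fibre by abelian varieties and pull back $K$. By the K\"unneth formula, both sides of the last inequality increase by $2(n-3)$.
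\end{proof}

\subsection{Global generation and generic vanishing}
\begin{proof}[Proof of Corollary \ref{cor_app}]
The vanishing theorem, applied to $X\to f(X)$, shows that $R^qf_*\sF\otimes M^{\dim Y+1}$ is $0$-regular. So it is globally generated.

Let $Y$ be an abelian variety. By Hacon's criterion \cite{Ha}, it is enough to show that $\varphi^*R^qf_*\sF\otimes M'$ has no higher cohomology, for every isogeny $\varphi:Y'\to Y$ and every ample $M'$ on $Y'$. As in Lemma \ref{lem_red}, we may assume $H\in\sS(X,D)$. On each component of the \'etale cover $X\times_YY'$, the pullback of $\sF$ is a sheaf of the same kind. Flat base change and Theorem \ref{thm_main}(1) give the required vanishing.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} D. Arapura, \emph{Kodaira--Saito vanishing via Higgs bundles in positive characteristic}, J. Reine Angew. Math. 755 (2019).
\bibitem{AHL} D. Arapura, F. Hao and H. Li, \emph{Vanishing theorems for parabolic Higgs bundles}, Math. Res. Lett. 26 (2019).
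\bibitem{Art} M. Artin, \emph{Algebraization of formal moduli II}, Ann. of Math. 91 (1970).
\bibitem{BBT} B. Bakker, Y. Brunebarbe and J. Tsimerman, \emph{The linear Shafarevich conjecture for quasiprojective varieties and algebraicity of Shafarevich morphisms}, arXiv:2408.16441.
\bibitem{CKS} E. Cattani, A. Kaplan and W. Schmid, \emph{Degeneration of Hodge structures}, Ann. of Math. 123 (1986).
\bibitem{De} P. Deligne, \emph{Structures de Hodge mixtes r\'eelles}, Proc. Sympos. Pure Math. 55, Part 1 (1994).
\bibitem{Dem} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ec. Norm. Sup. 15 (1982).
\bibitem{DPS1} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).
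\bibitem{DPS2} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Pseudo-effective line bundles on compact K\"ahler manifolds}, Internat. J. Math. 12 (2001).
\bibitem{En} I. Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, in Einstein metrics and Yang--Mills connections, Dekker, 1993.
\bibitem{ES} P. Eyssidieux and C. Simpson, \emph{Variations of mixed Hodge structure attached to the deformation theory of a complex variation of Hodge structures}, J. Eur. Math. Soc. 13 (2011).
\bibitem{Fu} O. Fujino, \emph{A transcendental approach to Koll\'ar's injectivity theorem}, Osaka J. Math. 49 (2012).
\bibitem{FM} O. Fujino and S. Matsumura, \emph{Injectivity theorem for pseudo-effective line bundles and its applications}, Trans. Amer. Math. Soc. Ser. B 8 (2021).
\bibitem{GL} M. Green and R. Lazarsfeld, \emph{Higher obstructions to deforming cohomology groups of line bundles}, J. Amer. Math. Soc. 4 (1991).
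\bibitem{Ha} C. Hacon, \emph{A derived category approach to generic vanishing}, J. Reine Angew. Math. 575 (2004).
\bibitem{Ka} M. Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. RIMS 22 (1986).
\bibitem{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Adv. Stud. Pure Math. 10 (1987).
\bibitem{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I, II}, Ann. of Math. 123 and 124 (1986).
\bibitem{La} A. Langer, \emph{Nearby cycles and semipositivity in positive characteristic}, J. Eur. Math. Soc. 24 (2022); arXiv:1902.05745.
\bibitem{MQZ} X. Meng, C. Qing and X. Zhou, \emph{Vanishing theorems for pseudo-effective line bundles}, arXiv:2602.13821.
\bibitem{Mo1} T. Mochizuki, \emph{Kobayashi--Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque 309 (2006).
\bibitem{Mo2} T. Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to pure twistor $D$-modules I, II}, Mem. Amer. Math. Soc. 185 (2007).
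\bibitem{Pe} G. Pearlstein, \emph{Variations of mixed Hodge structure, Higgs fields, and quantum cohomology}, Manuscripta Math. 102 (2000).
\bibitem{Sa1} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem{Sa2} M. Saito, \emph{On Koll\'ar's conjecture}, Proc. Sympos. Pure Math. 52, Part 2 (1991).
\bibitem{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).
\bibitem{SZ0} J. Shentu and C. Zhao, \emph{$L^2$-extension of adjoint bundles and Koll\'ar's conjecture}, arXiv:2106.13407.
\bibitem{SZ} J. Shentu and C. Zhao, \emph{Koll\'ar's package for polystable locally abelian parabolic Higgs bundles}, arXiv:2401.17636.
\bibitem{Si1} C. Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).
\bibitem{Si2} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).
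\bibitem{StZ} J. Steenbrink and S. Zucker, \emph{Variation of mixed Hodge structure I}, Invent. Math. 80 (1985).
\bibitem{Ta} K. Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. 303 (1995).
\bibitem{Tr} Q.-A. Tran, \emph{The non-abelian Hodge correspondence for extensions on quasi-projective curves}, arXiv:2609.26896.
\bibitem{Zh} C. Zhao, \emph{$L^2$ representation of Simpson--Mochizuki's prolongation of Higgs bundles and the Kawamata--Viehweg vanishing theorem for semistable parabolic Higgs bundles}, arXiv:2210.04130.
\end{thebibliography}
\end{document}
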